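\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\title{Type I Error Verification by Interpolation:\\ A Short Proof for Adaptive Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much Type I Error can hide between the points of a simulation grid? Sklar (2022) showed that, for an adaptive trial with exponential family outcomes, finitely many simulations give an upper confidence bound valid at every point of a continuous parameter region. We prove this from the inequality of arithmetic and geometric means: interpolate the simulated error rates, add a sampling margin, and multiply by an explicit factor close to one. This paper gives: (i) (Section 4.2) A proof of the guarantee, with error quadratic in the grid spacing, an accuracy which the later Tilt-Bound does not reach. (ii) (Section 4.3) A short proof for Sklar's original formula as well. (iii) (Section 6) The accompanying lower bounds and calibration guarantee.
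\end{abstract}

\section{Introduction}

A regulator reviewing a complex adaptive trial is often handed a table of simulated error rates. The table has finitely many rows, and the true parameter is unlikely to be one of them. Two questions follow:
\begin{itemize}
\item Can the table be turned into a valid bound at parameters that were never simulated?
\item How quickly does that bound tighten as the grid is refined?
\end{itemize}
The title result of \citet[Chapter 5]{sklar}, which we take as the main theorem of that thesis, answers both. Consider any design with exponential family outcomes and bounded sample sizes, and let $f$ be its Family-Wise Error Rate. From $N$ simulations at each point of a grid of spacing $\epsilon$ over a bounded region $\Theta_0$, one can compute a function $g$ with
\begin{equation}\label{goal}
\pp\big(f(\theta)>g(\theta)\big)\le\delta\qquad\text{for every }\theta\in\Theta_0,
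\end{equation}
which exceeds the worst error rate on the grid cell by $O_P(N^{-1/2}+\epsilon^2)$. We give a simpler proof under the same assumptions. (The statement labelled Theorem 1 in the thesis is an unrelated claim about bandit regret. The Appendix shows that it fails under its stated hypotheses.)

In Sections 2 and 3, we fix the model and the error metric. In Section 4, we prove the result. In Section 5, we compare bounds on Gaussian trials. In Section 6, we treat lower bounds and calibration. We begin with an example.

\subsection{Example: Thompson Sampling on Two Arms}

The running example of the thesis allocates 100 patients between two Bernoulli arms by Thompson sampling. Each log-odds ranges over $[-0.5,1.5]$, cut into 128 steps. Simulate $838{,}000$ trials at each node, and let $\hat f$ be the bilinear interpolation of the false rejection frequencies. Theorem \ref{main} shows that
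$$1.00153\,\big(\hat f(\theta)+0.00166\big)$$
is a pointwise 99\% upper confidence bound for $f$ over the whole square. The added constant pays for Monte Carlo noise. The factor $1.00153$ pays for all of the space between the nodes.

\subsection{Existing Proofs and Related Methods}

\citet{sklar} expands $f$ to second order about the center of each cell. The Hessian of $f$ is bounded by differentiating the stopped likelihood twice and comparing martingale variances. The gradient is estimated by simulation, and is controlled by a second martingale argument and Cantelli's inequality.

The simplest earlier proof of \eqref{goal} that we know is that of \citet{yang}. Their Tilt-Bound applies H\"older's inequality to a likelihood ratio, giving, for log-partition function $A$ and $q\ge1$,
\begin{equation}\label{tilt}
f(c+u)\le f(c)^{1-1/q}\exp\Big\{\frac{A(c+qu)-A(c)}{q}-A(c+u)+A(c)\Big\}.
\end{equation}
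That step is short, but the exponent $q$ must then be tuned to the cell, and two quasi-convexity theorems support the minimization over $q$ and the maximization over $u$. The slack is of order at least $\epsilon$ in general, so the quadratic accuracy of the thesis is lost (Section 5.1). For a Gaussian location model, \citet{besendorfer} replace \eqref{tilt} by a sharp Lipschitz inequality on the probit scale, which is also of first order.

Each of these inequalities extrapolates from one simulated point. We interpolate between the surrounding points, so that the first-order term cancels and never has to be estimated or bounded. The ingredients are classical. Our inequality is the pointwise step behind the log-convexity of Laplace transforms \citep[Chapter 1]{brown}. The fact that a geometric mean of exponential family densities is normalized by the Jensen gap of $A$ appears, for example, in \citet{nielsen}. What we contribute is their use for \eqref{goal}, which we have not seen elsewhere.

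\section{Adaptive Trials as Exponential Families}

There are $K$ arms. Outcomes on arm $k$ are i.i.d.\ with density $\exp\{\theta_k^TT_k(x)-A_k(\theta_k)\}$ with respect to some base measure, and at most $m_k$ of them are used. As in \citet[Section 5.2.2]{sklar}, we picture all outcomes as drawn in advance and revealed in order. Let $X$ consist of the independent outcomes $x_{ik}$, $i\le m_k$, and an independent seed whose law is free of $\theta$. The seed carries any randomization, accrual times or independent censoring. The law $P_\theta$ of $X$ has density
\begin{equation}\label{density}
p_\theta(X)=e^{\theta^TT(X)-A(\theta)},\qquad T(X)=\Big(\sum_{i\le m_k}T_k(x_{ik})\Big)_{k\le K},\qquad A(\theta)=\sum_km_kA_k(\theta_k).
\end{equation}
However the design allocates patients and stops, its conclusions are a function of $X$. We work in the interior $\Theta\subset\mathbb R^d$ of the natural parameter space. There $A$ is smooth and convex, with $\nabla A(\theta)=\E_\theta T$ and $\nabla^2A(\theta)=\operatorname{Cov}_\theta T$ \citep[Chapters 1--2]{brown}.

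\section{Hypotheses and Error Metrics}

The null hypotheses $H_1,\dots,H_M$ are arbitrary subsets of $\Theta$. Let $F_\theta(X)$ indicate that the design rejects some hypothesis containing $\theta$, so that the Family-Wise Error Rate is
$$f(\theta)=\E_\theta F_\theta(X).$$
Theorem \ref{main} uses only that each $F_\theta$ is measurable with values in $[0,1]$. It therefore also covers power and the false discovery rate, and it allows $f$ to jump where a hypothesis changes from true to false.

\section{From a Grid to Continuous Space}

\subsection{An Interpolated Bound}

As in the thesis, $\Theta_0$ is covered by finitely many compact rectangles in $\Theta$. Assign each $\theta\in\Theta_0$ in advance to a rectangle $R$ containing it. Write $\theta=\sum_vw_vv$, where $v$ runs over the corners of $R$ and $w_v$ are the multilinear interpolation weights. That is, $w$ is the law of the random corner $Z$ which has independent coordinates and mean $\theta$.

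Run $N$ i.i.d.\ replications, the $i$th of which simulates a trial $X_{v,i}\sim P_v$ at every node $v$. Within a replication, the nodes may share random numbers. For $0<\delta<1$, put
$$\hat f(\theta)=\frac1N\sum_{i=1}^N\sum_vw_vF_\theta(X_{v,i}),\qquad \Delta=\sum_vw_vA(v)-A(\theta),\qquad r=\sqrt{\frac{\log(1/\delta)}{2N}}.$$
Note that the trials simulated at $v$ are scored against the hypotheses that are true at $\theta$. Our bound is
\begin{equation}\label{g}
g(\theta)=e^{\Delta}\big(\hat f(\theta)+r\big).
\end{equation}

\subsection{Validity and Accuracy}

We use the inequality of \citet{hoeffding}: the average of $N$ independent $[0,1]$-valued variables exceeds its mean by more than $r$ with probability at most $e^{-2Nr^2}$, and likewise for falling short.

\begin{theorem}\label{main}
For every design and every $\theta\in\Theta_0$,
$$\pp\big(f(\theta)>g(\theta)\big)\le\delta\qquad\text{and}\qquad\pp\big(g(\theta)>f(\theta)+e^\Delta-1+2re^\Delta\big)\le\delta.$$
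\end{theorem}

\begin{proof}
By \eqref{density}, $\prod_vp_v^{w_v}=e^{-\Delta}p_\theta$. A geometric mean is at most the arithmetic mean, so
\begin{equation}\label{key}
e^\Delta\sum_vw_vp_v-p_\theta\ \ge\ 0.
\end{equation}
The left side has integral $e^\Delta-1$. Multiplying it by $F_\theta\in[0,1]$ and integrating therefore gives
\begin{equation}\label{sandwich}
0\ \le\ e^\Delta\,\E\hat f(\theta)-f(\theta)\ \le\ e^\Delta-1.
\end{equation}
So the first event in the theorem forces $\hat f(\theta)<\E\hat f(\theta)-r$, and the second forces $\hat f(\theta)>\E\hat f(\theta)+r$. By Hoeffding's inequality, each has probability at most $\delta$.
\end{proof}

The number $\Delta=\E A(Z)-A(\theta)\ge0$ is known exactly. To see its size, let $R$ have half-widths $h_1,\dots,h_d$ and suppose $\nabla^2A\preccurlyeq C$ on $R$. Then $A(Z)\le A(\theta)+\nabla A(\theta)^T(Z-\theta)+\frac12(Z-\theta)^TC(Z-\theta)$. The coordinates of $Z-\theta$ are independent and centered, with variances at most $h_l^2$, so
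\begin{equation}\label{size}
\Delta\le\frac12\sum_{l=1}^dC_{ll}h_l^2.
\end{equation}
Hence $g(\theta)-f(\theta)=O_P(N^{-1/2}+\epsilon^2)$. This completes the proof of the main result, with accuracy now measured against $f(\theta)$ itself rather than the worst value on the cell. In Section 1.1 we have $C=25I$ and $h_l=1/128$, so $\Delta\le25/16384$, which gives the factor quoted there.

For comparison, the curvature allowance in the thesis is the maximum of $\frac12u^TCu$ over $u=(\pm h_1,\dots,\pm h_d)$, and the right side of \eqref{size} is the average of the same numbers. Moreover, that allowance is added to the error rate, whereas $e^\Delta$ multiplies it. At a rate of 2.5\%, this makes the charge for curvature about forty times smaller.

\subsubsection*{Exact Binomial Limits}

Hoeffding's margin is generous for rare events. When $F_\theta$ is an indicator, \eqref{goal} also holds for $e^\Delta\max_vU_v$, where $U_v$ is the $1-\delta$ upper limit of \citet{cp} for $\E_vF_\theta$. Indeed, \eqref{sandwich} gives $f(\theta)\le e^\Delta\E_{v^*}F_\theta$ for a corner $v^*$ maximizing $\E_vF_\theta$. This corner is not random, so only one of the limits has to cover.

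\subsection{Recovering the Taylor Bound}

Theorem \ref{main} does not depend on this subsection. We include it for the reader who wants \eqref{goal} for the very function computed in the thesis. It follows from bounding the exponential by a tangent, where \eqref{key} used a chord.

Let $R$ have center $c$ and corners $c+u$, and let $F=F_\theta$ be the false rejection indicator. Suppose the trial stops with $n_k$ patients on arm $k$, and define
$$S=\Big(\sum_{i\le n_k}\big[T_k(x_{ik})-\nabla A_k(c_k)\big]\Big)_{k\le K},\qquad D(t)=A(c+t)-A(c)-t^T\nabla A(c).$$
From $N$ independent trials simulated at $c$, let $U$ be the $1-\delta/2$ Clopper--Pearson upper limit for $\E_cF$, and let $\hat G$ be the average of $FS$.

\begin{theorem}\label{taylor}
The guarantee \eqref{goal} holds for
$$g(\theta)=U+\max_u\bigg\{u^T\hat G+\sqrt{\frac{u^T\nabla^2A(c)u}{N}\Big(\frac2\delta-1\Big)}\bigg\}+\max_uD(u).$$
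\end{theorem}

These are the bounds on the terms $\delta_I,\delta_{II},\delta_{III}$ of \citet[Section 5.5]{sklar}, since $D(u)=\int_0^1(1-a)\,u^T\nabla^2A(c+au)u\,da$. The thesis goes on to majorize $\nabla^2A$ and to maximize over the null configurations meeting $R$, which can only raise $g$.

\begin{proof}
Put $t=\theta-c$, $S^*=T-\nabla A(c)$, $G=\E_c[FS^*]$ and $L=p_\theta/p_c=e^{t^TS^*-D(t)}$. The variable $L-1-\log L$ is nonnegative and has mean $D(t)$ under $P_c$. Multiplying it by $F$ gives $f(\theta)-\E_cF-t^TG+D(t)\E_cF\le D(t)$. Convex functions on $R$ are maximized at corners, so
\begin{equation}\label{tangent}
f(\theta)\le\E_cF+\max_uu^TG+\max_uD(u).
\end{equation}
For fixed counts $(n_k)$, the event that the trial stops at those counts depends only on the seed and the first $n_k$ outcomes of each arm, and the remaining outcomes are independent of these. Hence $S$ is the conditional mean of $S^*$ given the seed and the outcomes of the enrolled patients, which determine $F$. It follows that $\E\hat G=G$ and
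$$N\operatorname{Var}(u^T\hat G)\le\E_c(u^TS)^2\le\E_c(u^TS^*)^2=u^T\nabla^2A(c)u.$$
Cantelli's inequality says that $\pp(Y+bs<\E Y)\le1/(1+b^2)$ when $b,s\ge0$ and $\operatorname{Var}Y\le s^2$. Apply it with $b^2=2/\delta-1$ to $Y=u^T\hat G$, at a corner maximizing $u^TG$. Thus each of the first two terms of $g$ falls below its counterpart in \eqref{tangent} with probability at most $\delta/2$.
\end{proof}

\section{Examples}

\subsection{Example: The Cost of Extrapolation}

Observe $X\sim N(\theta,1)$, and suppose we know only that $f(0)=\alpha\in(0,1)$. The design might be a one-sided $z$-test, so any valid bound at $\theta=h>0$ is at least $\Phi(\Phi^{-1}(\alpha)+h)$. But the design might also reject with constant probability $\alpha$. Every bound built from a single value of $f$, including \eqref{tilt}, therefore has slack of order at least $h$ for some design.

For a numerical comparison, take the Gaussian setting of the thesis: two unit-variance arms of 10 patients, and grid spacing $1/32$. The squared information distance from the center of a cell to a corner is $s^2=20/64^2$. Suppose $f\equiv\alpha=2.5\%$ and set Monte Carlo error aside. The largest value of each bound on a cell is as follows.
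\begin{center}
\begin{tabular}{lll}
Tilt-Bound, optimized over $q$ & $\alpha\exp\{s\sqrt{2\log(1/\alpha)}-s^2/2\}$ & $3.02\%$\\
Taylor bound & $\alpha+s^2/2$ & $2.74\%$\\
Interpolated bound & $\alpha\exp\{s^2/2\}$ & $2.51\%$
\end{tabular}
\end{center}

\subsection{Example: Sharpness of the Factor}

With unit-variance Gaussian arms, the corner densities $p_v$ all agree when the vector of sample means is the center of $R$. Equality then holds in \eqref{key}. For a test which rejects on a shrinking ball around that point, $f(\theta)/\E\hat f(\theta)\to e^\Delta$ by continuity. So no smaller factor makes the first inequality of \eqref{sandwich} hold for all designs.

\section{Further Consequences}

\subsection{Lower Bounds and Other Models}

Unplanned design changes \citep[Section 5.7.1]{sklar} call for a lower confidence bound as well. The second half of Theorem \ref{main} supplies one, namely $1-e^\Delta(1-\hat f(\theta)+r)$. Also, the proof used nothing about the model beyond the form $e^{\theta^TT-A(\theta)}$ of its density. It applies unchanged to Brownian motion with unknown drift on a bounded time interval, and to canonical generalized linear models with fixed covariates.

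\subsection{Calibration}

Following \citet[Section 5.7.2]{sklar}, fix the sampling rule and take rejection rules which grow with a real parameter $\lambda$. Let $f_\lambda$ be their error rates, let $g_\lambda$ be bounds satisfying \eqref{goal} computed from one set of simulations, and let $\alpha(\theta)$ be a budget. Choose from the simulations any $\hat\lambda$ such that $g_\lambda\le\alpha$ on $\Theta_0$ for all $\lambda\le\hat\lambda$. The bound \eqref{g} is monotone in $\lambda$, so with it only $\lambda=\hat\lambda$ needs checking. Then
$$\pp\big(f_{\hat\lambda}(\theta)>\alpha(\theta)\big)\le\delta\qquad\text{for every }\theta\in\Theta_0.$$

\begin{proof}
The set $B=\{\lambda:f_\lambda(\theta)>\alpha(\theta)\}$ is not random, and we may assume it is nonempty. Choose $\lambda_1\ge\lambda_2\ge\cdots$ in $B$ so that every member of $B$ is at least some $\lambda_j$. The events $\{\hat\lambda\ge\lambda_j\}$ increase, and their union contains $\{\hat\lambda\in B\}$. Each implies $g_{\lambda_j}(\theta)\le\alpha(\theta)<f_{\lambda_j}(\theta)$, and so has probability at most $\delta$.
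\end{proof}

\section{Discussion and Conclusion}

Up to the factor $e^\Delta$, the law of the data inside a cell is dominated by a mixture of the laws at its corners. This is why no design can conceal much error between grid points. A reviewer who wishes to check the resulting bound needs only the rejection counts and the function $A$, with no gradient to estimate and no exponent to tune.

Some limits remain. As in the thesis, the model must be correct, the region must be bounded, and the number of nodes grows exponentially with $d$. The Tilt-Bound keeps an advantage in scope, since it can reach outside the grid and beyond exponential families.

\appendix
\section{The Bandit Regret Claim of the Thesis}

Theorem 1 in Chapter 4 of \citet{sklar} asserts that a certain allocation rule on a continuum of arms has regret at most $(\log n)^{2+o(1)}$ under conditions (C1)--(C4). We read regret as in (4.1) and (4.7) there: the expected total shortfall from the best arm. Under those conditions no rule can have this property. The argument is a standard two-point comparison; see \citet{shamir} for minimax lower bounds of this kind with quadratic rewards.

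Let the covariates be uniform on $[0,1]$. Let arm $a\in[0,1]$ pay $N(-(a-s)^2,1)$ whatever the covariate, where $s\in[0,1]$ is unknown. The smoothness conditions (C1) and (C2) hold, and (C3) concerns only the analyst's kernel. Condition (C4) asks for a smooth positive density on the arms within some tolerance of the best; it holds with tolerance 1 and the uniform law. The regret is $R_n(s)=\E_s\sum_{t\le n}(a_t-s)^2$, where $a_t$ is the arm played at time $t$.

\begin{proposition}
For every allocation rule, even one that knows $n$, there is an $s$ for which $\limsup_nR_n(s)/\sqrt n>0$.
\end{proposition}

\begin{proof}
Put $\rho_n=R_n/\sqrt n$ and $h=n^{-1/4}$, and take $n\ge16$ and $s\le1/2$. By the chain rule, the Kullback--Leibler divergence between the laws of the history under $s$ and $s+h$ is
$$\kappa=\frac{h^2}2\,\E_s\sum_{t\le n}\big(2(a_t-s)-h\big)^2\le4\rho_n(s)+1.$$
Let $B$ be the event that $a_t\ge s+h/2$ for at least half of the plays. The total shortfall is at least $nh^2/8=\sqrt n/8$ on $B$ under $s$, and on $B^c$ under $s+h$. The Bretagnolle--Huber inequality \citep[Theorem 14.2]{ls} gives $P_s(B)+P_{s+h}(B^c)\ge e^{-\kappa}/2$. Thus $\rho_n(s)+\rho_n(s+h)\ge e^{-4\rho_n(s)-1}/16$, and so
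$$\min\{1,\rho_n(s)\}+\min\{1,\rho_n(s+h)\}\ge e^{-5}/16.$$
Integrating over $s\in[0,1/2]$ yields $\int_0^1\min\{1,\rho_n(s)\}\,ds\ge e^{-5}/64$. By bounded convergence, $\rho_n$ cannot tend to zero at every $s$.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Besendorfer et~al.(2026)]{besendorfer}
P.~Besendorfer, S.~Villar and T.~Jaki. Design calibration and finite-sample inference for Bayesian response-adaptive randomization with normal outcomes and unknown variances. arXiv:2612.36611, 2026.

\bibitem[Brown(1986)]{brown}
L.~D. Brown. \emph{Fundamentals of Statistical Exponential Families}. Institute of Mathematical Statistics, 1986.

\bibitem[Clopper and Pearson(1934)]{cp}
C.~J. Clopper and E.~S. Pearson. The use of confidence or fiducial limits illustrated in the case of the binomial. \emph{Biometrika}, 26:404--413, 1934.

\bibitem[Hoeffding(1963)]{hoeffding}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58:13--30, 1963.

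\bibitem[Lattimore and Szepesv\'ari(2020)]{ls}
T.~Lattimore and C.~Szepesv\'ari. \emph{Bandit Algorithms}. Cambridge University Press, 2020.

\bibitem[Nielsen and Boltz(2011)]{nielsen}
F.~Nielsen and S.~Boltz. The Burbea-Rao and Bhattacharyya centroids. \emph{IEEE Transactions on Information Theory}, 57(8):5455--5466, 2011.

\bibitem[Shamir(2013)]{shamir}
O.~Shamir. On the complexity of bandit and derivative-free stochastic convex optimization. In \emph{Conference on Learning Theory}, 2013. arXiv:1209.2388.

\bibitem[Sklar(2022)]{sklar}
M.~Sklar. \emph{Adaptive Experiments and a Rigorous Framework for Type I Error Verification and Computational Experiment Design}. PhD thesis, Stanford University. arXiv:2205.09369, 2022.

\bibitem[Yang et~al.(2022)]{yang}
J.~Yang, T.~B. Thompson and M.~Sklar. Guarantees for comprehensive simulation assessment of statistical methods. arXiv:2212.10042, 2022.

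\end{thebibliography}

\end{document}
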